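# Revision by Asymmetric Distances over Infinite Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distance-based revision operator selects the models of the new information that are closest to the models of the old beliefs. Lehmann, Magidor and Schlechta characterized these operators by universal postulates when the distance is symmetric or the language is finite. They left the infinite non-symmetric case open. We settle it with an impossibility theorem: over any infinite propositional language, no universal postulates characterize the revision of theories by theories. This remains true for infinitary and second-order universal postulates, because representability is complete among existential second-order conditions. We also prove representation theorems for two infinite settings where the obstruction disappears: revision of formulas by formulas, and revision over countably many worlds.

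**Keywords:** Belief revision; Distance semantics; Representation theorem; Characterizability

## 1. Introduction

A water company buys a diagnostic program called Mira, which keeps a theory about the days on which a pump is running. The vendor promises that whenever a report contradicts this theory, Mira makes the least surprising correction. Surprise is not symmetric, since pumps stop by themselves more often than they start. You are hired to verify the promise. You may give Mira any theory and any report, but you may not read its code.

You begin with the standard postulates of belief revision, and Mira passes. Then you notice that each of these tests starts from a single theory, so Mira could be using a different measure of surprise for every theory. You add tests that compare corrections across theories and search for circular preferences. Mira passes again.

A colleague now points out that a theory may leave infinitely many histories open. Mira might rate a correction as cheap for the theory although it is cheap for none of these histories. You add a test for that too, and your colleague finds another gap. Before extending the checklist once more, you would like to know whether any checklist will do.

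### 1.1. The infinite non-symmetric case

The AGM postulates (Alchourrón et al., 1985) say almost nothing about how the revisions of different theories are related. Lehmann et al. (2001) proposed to derive all of them from one *pseudo-distance*, a function from pairs of models to a linear order. Both the beliefs and the input are consistent theories, and the operator returns the models of the input that are closest to the beliefs.

They proved two representation theorems. One covers symmetric pseudo-distances over arbitrary languages, and the other covers arbitrary pseudo-distances over finite languages. Their postulates are *universal*: they constrain the results of revisions without asserting that any auxiliary object exists. They asked for a theorem in this style for arbitrary pseudo-distances over infinite languages.

### 1.2. Methodology: what an operator reveals

A distance ranks pairs consisting of a source and a target. Revision displays the targets of the best pairs and hides their sources. With a symmetric distance we can recover the sources by exchanging the arguments. Without symmetry we have only indirect evidence.

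**Example 1 (Running example).** Let $p_n$ say that the pump runs on day $n$. If histories $a\ne b$ first differ on day $n$, put $d(a,b)=4^{-n}$ when $a\models p_n$, and $d(a,b)=2\cdot4^{-n}$ otherwise. Put $d(a,a)=0$. Write $[ij]$ for the set of histories with $p_0=i$ and $p_1=j$.

Mira believes $[00]\cup[11]$ and learns $[01]\cup[10]$. The cheapest moves go from $[11]$ to $[10]$ and cost $1/4$, so Mira answers $[10]$. The answer does not mention $[11]$.

We split the reconstruction of a distance into two tasks. The first is to extend the comparisons that the operator reveals to a total pre-order, and a loop postulate suffices for that. The second is to choose the extension so that the required minima are attained. For theories, the second task is expressive enough to encode infinitary satisfiability.

### 1.3. Results

The main result answers the question of Lehmann et al. negatively. For every infinite propositional language, any universal condition valid for distance-based revision of theories is also satisfied by an operator that no pseudo-distance represents (Theorem 3). For a countable language, the excluded conditions include:

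- all sets of postulates that forbid finite or countable patterns of revisions;
- all first-order axiomatizations over theories and models, with arbitrary quantifier alternation;
- universal second-order conditions over theories and models.

The result follows from a completeness theorem for representability (Theorem 4).

We also give two positive results. The AGM postulates, a postulate for disjunctive beliefs and a loop postulate characterize revision of formulas by formulas in any propositional language (Theorem 1). Infinitary versions of the last two characterize revision over a countable set of worlds (Theorem 2). We work in ZFC throughout.

### 1.4. Map of the paper

Section 2 introduces distances and postulates. Section 3 contains the representation theorems and Section 4 the impossibility theorem. Sections 5 and 6 discuss related and future work, and Section 7 concludes. Proofs that are sketched or deferred are given in full in the appendices.

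## 2. Distance-based revision

The following table collects the main symbols.

| Symbol | Meaning |
|---|---|
| $U$ | Set of worlds |
| $\mathcal F$, $\mathcal T$ | Model sets of consistent formulas and of consistent theories |
| $\mathcal P$ | All non-empty sets of worlds |
| $A\mid B$ | Revision of $A$ by $B$ |
| $A\mid_d B$ | Revision induced by the pseudo-distance $d$ |
| $B\le_A C$ | $B$ is revealed to be at least as close to $A$ as $C$ is |
| $\kappa$, $\lambda$ | Number of atoms, and $2^\kappa$ |

### 2.1. Operators and distances

For a propositional language, $U$ is the compact space of valuations with the product topology. Then $\mathcal F$ consists of the non-empty clopen sets and $\mathcal T$ of the non-empty closed sets. When we use $\mathcal P$, the set $U$ may be any non-empty set.

**Definition 1 (Operator).** Let $\mathcal Y$ be $\mathcal F$, $\mathcal T$ or $\mathcal P$. An *operator on $\mathcal Y$* assigns to all $A,B\in\mathcal Y$ a non-empty set $A\mid B\subseteq U$. In the first two cases this set must be closed.

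**Definition 2 (Representability).** A *pseudo-distance* is a function $d$ from $U\times U$ to a linear order. It *respects identity* if the order has a least element $0$ and $d(a,b)=0$ iff $a=b$. Put
$$A\mid_d B=\{b\in B:\exists a\in A\ \forall a'\in A\ \forall b'\in B\ \ d(a,b)\le d(a',b')\}.$$
We say that $d$ *represents* an operator on $\mathcal Y$ if $A\mid B=A\mid_d B$ for all $A,B\in\mathcal Y$. It *weakly represents* an operator on $\mathcal T$ if $A\mid B$ is always the closure of $A\mid_d B$.

Both notions come from Lehmann et al. (2001, Definitions 1.6 and 1.7). The weak one says that the revised theory is the theory of the closest models. The strong one also requires the set of closest models to be definable.

### 2.2. Revision postulates

Write $B\le_A C$ if $A\mid(B\cup C)$ meets $B$. Write $B<_A C$ if $C\le_A B$ fails.

**Definition 3 (Steps).** From $(A,B)$ to $(A',C)$ there is

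- a *weak step* if $B\le_{A\cup A'}C$, and either $A=A'$ or $C<_{A'}B$;
- a *strict step* if $B<_{A\cup A'}C$, and either $A=A'$ or $C\le_{A'}B$.

A step is evidence that the first pair is at least as close as, or strictly closer than, the second. This is a variant of the relation that Lehmann et al. use in the finite case.

**Example 2 (Running example, continued).** From $[00]$ alone, Mira prefers $[01]$ to $[10]$. Once $[11]$ is added to its beliefs, it strictly prefers $[10]$. The new histories must be responsible, and there is a strict step from $([11],[10])$ to $([00],[01])$.

We consider the following postulates, where all sets range over the domain of the operator.

- **(D1)** $A\mid B\subseteq B$.
- **(D2)** If $A\cap B\neq\emptyset$, then $A\mid B=A\cap B$.
- **(D3)** If $C\subseteq B$ and $C$ meets $A\mid B$, then $A\mid C=(A\mid B)\cap C$.
- **(D4)** If $B\le_A C$ and $B\le_{A'}C$, then $B\le_{A\cup A'}C$. The same holds with $<$ throughout.
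- **(D5)** No cycle of steps contains a strict step.

Postulates (D1)–(D3) are the AGM postulates. Postulate (D4) says that a comparison shared by two belief states survives their disjunction, and (D5) excludes circular evidence.

**Proposition 1 (Soundness).** *A representable operator satisfies (D1) and (D3)–(D5). If the pseudo-distance respects identity, the operator also satisfies (D2).*

## 3. Representation theorems

### 3.1. Revising formulas

**Theorem 1 (Representation Theorem for formulas).** *Over any propositional language, an operator on $\mathcal F$ is representable iff it satisfies (D1) and (D3)–(D5). It is representable by an identity-respecting pseudo-distance iff it also satisfies (D2). In both cases $d$ can be chosen so that $A\mid_d B\in\mathcal T$ for all $A,B\in\mathcal T$.*

*Proof sketch.* Restricted to finitely many atoms, the language has finitely many models, each defined by a formula. On each such fragment, a linear extension of the steps gives a distance. An ultrafilter combines these into a distance between formulas. We define the distance between two worlds as the supremum of the distances between their neighbourhoods. Compactness then shows that minima are attained. The full proof is in Appendix A. ∎

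### 3.2. Countably many worlds

When all sets of worlds are available, we strengthen the last two postulates.

- **(D4$^\infty$)** Postulate (D4) holds for unions of arbitrary non-empty families.
- **(D5$^\infty$)** There is no infinite chain of steps $\cdots\to(A_2,B_2)\to(A_1,B_1)\to(A_0,B_0)$ in which infinitely many steps are strict and some set occurs infinitely often among the $B_n$.

**Theorem 2 (Representation Theorem for countably many worlds).** *Let $U$ be countable. An operator on $\mathcal P$ is representable iff it satisfies (D1), (D3), (D4$^\infty$) and (D5$^\infty$). It is representable by an identity-respecting pseudo-distance iff it also satisfies (D2).*

*Proof sketch.* We take the targets one at a time and rank the pairs with that target by ordinals. Each round preserves the absence of the chains forbidden by (D5$^\infty$). After countably many rounds no strict cycle has appeared, and any compatible total pre-order is a representation. The full proof is in Appendix A. ∎

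## 4. Revising theories

We now turn to the setting of the open problem. Fix a language with $\kappa$ atoms, where $\kappa$ is infinite, and put $\lambda=2^\kappa$. Then $|U|=|\mathcal T|=\lambda^\kappa=\lambda$.

**Example 3 (Running example, continued).** Fix a history $b_0$. A faulty version of Mira returns $A\cap B$ if this set is non-empty. Otherwise it returns $\{b_0\}$ if $A$ is infinite and $b_0\in B$, and it returns $B$ in the remaining cases.

Give these three cases the values $\delta(A,B)=0,1,2$. The operator selects the $b\in B$ that minimize $\delta(A,\{b\})$, and $\delta$ turns finite unions into minima. So (D1)–(D5) hold, as in the proof of Proposition 1.

Now take an infinite closed $A$, and $c\neq b_0$ with $b_0,c\notin A$. Every single world of $A$ is revealed to be equally far from $b_0$ and from $c$, and yet $A\mid\{b_0,c\}=\{b_0\}$. Hence the operator is not representable.

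A further postulate would exclude this particular operator. We show that no collection of such repairs is complete.

### 4.1. Universal conditions

**Definition 4 (Conditions).** An *expression* is built from propositional letters by negation and by conjunctions and disjunctions of at most $\lambda$ expressions. A *fact* is a letter $[A\mid B=C]$ with $A,B,C\in\mathcal T$. An operator on $\mathcal T$ gives each fact its evident truth value.

A *universal condition* has the form $\forall\bar q\,\Phi$, where $\Phi$ is an expression in facts and auxiliary letters $\bar q$. An operator satisfies it if $\Phi$ is true under all values of $\bar q$. *Existential conditions* $\exists\bar q\,\Phi$ are defined dually.

Expressions are well-founded, so each has at most $\lambda$ subexpressions. A conjunction of at most $\lambda$ universal conditions is again universal.

**Remark 1.** The definition is deliberately broad. Each postulate of Lehmann et al., including the loop condition, forbids certain finite combinations of facts. There are only $\lambda$ combinations of at most $\kappa$ facts, so any set of prohibitions of that size is a single universal condition.

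Moreover, a quantifier over worlds, theories, or $\kappa$-sequences of theories is a conjunction or disjunction of size $\lambda$. Such quantifiers may therefore alternate freely, with parameters and with side conditions that do not involve the operator. Finally, the letters $\bar q$ provide universal quantification over arbitrary sets of theories and relations between them.

### 4.2. Impossibility Theorem

**Theorem 3 (Impossibility Theorem).** *Suppose a universal condition holds for every operator on $\mathcal T$ that is represented by an identity-respecting pseudo-distance. Then it also holds for some operator on $\mathcal T$ that is not even weakly representable.*

Thus no universal condition characterizes distance-based revision of theories, whether or not we require respect for identity or preservation of definability.

Representability itself is an existential condition. Take an auxiliary letter for each statement $d(a,b)\le d(a',b')$, and say that these letters describe a total pre-order that induces the operator. The next theorem shows that every existential condition reduces to this one.

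**Theorem 4 (Completeness of representability).** *Let $|I|\le\lambda$, and let $\Psi=\exists\bar q\,\Phi(\bar z,\bar q)$, where $\Phi$ is an expression and $\bar z=(z_i)_{i\in I}$. There are operators $\mid_\zeta$ on $\mathcal T$, one for each assignment $\zeta:I\to\{0,1\}$, such that:*

1. *for fixed $A$ and $B$, the set $A\mid_\zeta B$ depends on at most one coordinate of $\zeta$;*
2. *if $\zeta\models\Psi$, then an identity-respecting pseudo-distance represents $\mid_\zeta$;*
3. *if $\mid_\zeta$ is weakly representable, then $\zeta\models\Psi$.*

*Proof of Theorem 3.* Let $\forall\bar q\,\Phi$ be the given condition, let $J$ be the set of facts, and put $I=J\times\lambda$. List the expressions $\top$, $\bot$, $z_i$ and $\neg z_i$ ($i\in I$) as $(\ell_k)_{k<\lambda}$. Obtain $\Psi$ from $\exists\bar q\,\neg\Phi$ by replacing each fact $j$ with
$$\theta_j=\bigvee_{k<\lambda}\bigl(z_{(j,k)}\wedge\ell_k\bigr).$$
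Apply Theorem 4 to $\Psi$. By item 1, for each fact $j$ there is $k(j)$ such that, for all $\zeta$, the fact $j$ holds of $\mid_\zeta$ iff $\zeta\models\ell_{k(j)}$.

Define $\zeta^*(j,k)=1$ iff $k=k(j)$. Then $\zeta^*\models\theta_j$ iff $j$ holds of $\mid_{\zeta^*}$. Consequently,
$$\zeta^*\models\Psi\quad\text{iff}\quad\mid_{\zeta^*}\text{ violates }\forall\bar q\,\Phi.$$
If $\zeta^*\models\Psi$, then item 2 contradicts the hypothesis on the condition. So $\zeta^*\not\models\Psi$. Hence $\mid_{\zeta^*}$ satisfies the condition, and by item 3 it is not weakly representable. ∎

### 4.3. Constraint systems

In the rest of this section we derive Theorem 4 from three lemmas. Intervals of ordinals carry the order topology.

**Definition 5 (Constraint system).** A *system* has at most $\lambda$ variables and an indexed family of at most $\lambda$ constraints. A *solution* is a map $v$ from the variables to a linear order that satisfies every constraint. There are three kinds.

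- An *order constraint* $x<y$, for distinct variables, requires $v(x)<v(y)$.
- An *attainment constraint* $\operatorname{Min}(x_\alpha:\alpha\le\mu)$ has $\mu\in\{\omega,\kappa\}$ and pairwise distinct variables. It requires $\{v(x_\alpha):\alpha\in F\}$ to have a least element for every non-empty closed $F\subseteq[0,\mu]$.
- A *choice constraint* $\operatorname{Ch}(x,Y)$, with $x\notin Y$, requires $v(y)<v(x)$ for some $y\in Y$.

For $\mu=\omega$ we write $\operatorname{Min}(x_0,x_1,\ldots;x_\omega)$.

**Lemma 1 (Encoding).** *For $\Psi$ as in Theorem 4 there are systems $\Sigma_\zeta$ such that $\Sigma_\zeta$ is solvable iff $\zeta\models\Psi$. They differ only in the directions of certain order constraints, and each direction depends on one coordinate of $\zeta$.*

*Proof sketch.* At each of infinitely many descending levels, choice constraints select partial assignments that satisfy parts of $\Psi$. Attainment constraints forbid an infinite sequence of incompatible selections. Only finitely many assignments to any one set of letters can then recur, and compactness combines them. ∎

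**Lemma 2 (Elimination of choice).** *Each choice constraint can be replaced by at most $\lambda$ order and attainment constraints, using at most $\lambda$ fresh variables. The replacement depends only on that constraint. Replacing all choice constraints in a system does not affect solvability.*

*Proof sketch.* Place a descending binary tree below $x$. Any linear arrangement of the tree contains a descending sequence that approaches a branch from the left or from the right. We let one direction force $y_0$ below $x$ and the other force $y_1$ below $x$. Either direction can be avoided, but not both. Iterating this binary choice along a tree of height $\kappa$ gives a choice among $\lambda$ alternatives. ∎

**Lemma 3 (Realization).** *Each system $\Sigma$ without choice constraints has an associated operator on $\mathcal T$ with the following properties. If $\Sigma$ is solvable, an identity-respecting pseudo-distance represents the operator. If the operator is weakly representable, $\Sigma$ is solvable. The direction of each order constraint affects the operator at just one pair of arguments, and these pairs are distinct for distinct constraints.*

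The three lemmas are proved in Appendix B.

*Proof of Theorem 4.* Take the systems of Lemma 1, eliminate their choice constraints by Lemma 2, and let $\mid_\zeta$ be the operators of Lemma 3. The statements about solvability give items 2 and 3. The statements about directions give item 1. ∎

## 5. Related Work

We compare our results with earlier representation theorems and impossibility results, and then credit the techniques used.

### 5.1. Representation theorems

Grove (1988) and Katsuno and Mendelzon (1991) represent revision by a separate ordering for each belief state. Falakh et al. (2021) extend this kind of semantics to arbitrary Tarskian logics. Dalal (1988) obtains all the orderings from the Hamming distance.

The closest work is that of Lehmann et al. (2001). Theorems 1 and 2 remove the finiteness assumption from their non-symmetric theorem in two different ways. Their symmetric theorem (Proposition 2.2) is a characterization by a universal condition, and it applies to $\mathcal T$. Theorem 3 shows that symmetry is essential for such a result.

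They also report a personal communication of Areces and Becher, who treat the infinite case with partly existential conditions on complete theories. We have not seen those conditions and do not use them. By Remark 1, an exact characterization on $\mathcal T$ needs more than first-order quantification over worlds and theories.

### 5.2. Limits of characterization

Schlechta (2004) and Ben-Naim (2006) show that distance operators cannot be characterized by universal conditions that apply the operator a bounded finite number of times. These results also hold in the symmetric case, and they leave room for loop conditions of unbounded length.

Schlechta (2004, Ch. 5) obtains obstructions to infinite characterizations when definability is not preserved. Theorem 3 holds in each fixed infinite language, applies to definability-preserving distances, and covers quantifier alternation and universal second-order quantification. Turán and Yaggie (2015) study characterizability over finite languages for operators given by partial orders.

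### 5.3. Techniques

Van Zee et al. (2020) restrict an infinite temporal language to bounded fragments with finitely many models in order to prove a representation theorem. The proof of Theorem 1 uses the same kind of restriction and then removes the bound.

In Lemma 3, a comparison is made visible in a two-by-two block with expensive cross pairs, while cheap background pairs hide other comparisons. This device appears in Schlechta's "hamster wheel", as presented by Ben-Naim (2006). The clause translation in Lemma 1 is an infinitary form of that of Tseitin (1968). The Kleene–Brouwer order in Lemma 2 and the form of the diagonal argument in Theorem 3 are standard in descriptive set theory (Kechris, 1995).

## 6. Future Work

### 6.1. Revising a theory by a formula

The original AGM format has a theory on the left and a formula on the right. It lies between Theorems 1 and 3, and neither theorem covers it. Lemma 3 uses inputs with finitely many models, and over an infinite language these are not formulas.

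### 6.2. Real-valued distances

Like Lehmann et al., we allow values in any linear order, and Lemma 3 uses a long well-order. It would be interesting to know whether Theorem 3 has an analogue for real-valued distances.

## 7. Conclusion

Universal postulates can ensure that the comparisons revealed by a revision operator are consistent. For formulas, and for countably many worlds, they can also ensure that minima are attained, and this gives two representation theorems. For theories over an infinite language, attaining the minima is as hard as satisfying an arbitrary existential condition. The characterization that Lehmann, Magidor and Schlechta asked for therefore does not exist.

## Appendix A. Representation Theorem Proofs

### A.1. Soundness

*Proof of Proposition 1.* Since $A\mid_d B\ne\emptyset$, the function $d$ has a least value $\delta(A,B)$ on $A\times B$. Postulates (D1) and (D3) are immediate, and so is (D2) when $d$ respects identity. Furthermore,
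$$B\le_A C\iff\delta(A,B)\le\delta(A,C),\tag{1}$$
$$\begin{aligned}\delta(A\cup A',B)&=\min\{\delta(A,B),\delta(A',B)\},\\ \delta(A,B\cup B')&=\min\{\delta(A,B),\delta(A,B')\}.\end{aligned}\tag{2}$$
These imply (D4).

For a weak step from $(A,B)$ to $(A',C)$ with $A\ne A'$, we have
$$\delta(A\cup A',B)\le\delta(A\cup A',C)\le\delta(A',C)<\delta(A',B).$$
By (2), $\delta(A,B)=\delta(A\cup A',B)\le\delta(A',C)$. For a strict step the first inequality is strict and the last is weak, which gives $\delta(A,B)<\delta(A',C)$. When $A=A'$, the same conclusions follow from (1). Hence (D5) holds. ∎

### A.2. Preliminaries

A *scale* for a directed graph with weak and strict edges is a map $e$ from its vertices to a linear order such that $e(u)\le e(u')$ for each edge $u\to u'$, with strict inequality for strict edges.

Every binary relation extends to a total pre-order in which two elements are equivalent only if each is reachable from the other (Lehmann et al., 2001, Lemma 2.1). So a graph has a scale whenever no cycle contains a strict edge.

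Suppose $d$ represents an operator that satisfies (D2). Give all pairs $(a,a)$ a new least value. This leaves the result unchanged for disjoint $A,B$ and gives $A\cap B$ otherwise. The new pseudo-distance therefore respects identity and represents the same operator. We call this *resetting the diagonal*.

**Lemma A.1.** *Assume (D1) and (D3). Then $\le_A$ is a total pre-order, and a finite union is equivalent to a least one of its terms. On $\mathcal P$, we have $b\in A\mid B$ iff $b\in B$ and $\{b\}\le_A\{c\}$ for all $c\in B$.*

*Proof.* Totality follows from (D1) and non-emptiness. By (D3):

$(*)$ If $B,C\subseteq D$ and $B\cup C$ meets $A\mid D$, then $B\le_A C$ iff $B$ meets $A\mid D$.

Suppose $B\le_A C\le_A E$, and put $D=B\cup C\cup E$. By $(*)$, if $E$ meets $A\mid D$ then so does $C$, and if $C$ does then so does $B$. Hence $B$ meets $A\mid D$, and $(*)$ gives $B\le_A E$.

A finite union $D$ is $\le_A$ each of its terms. Some term meets $A\mid D$, and that term is $\le_A D$. The last claim follows by applying $(*)$ to singletons, taking $c\in A\mid B$ for the direction from right to left. ∎

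**Lemma A.2.** *Assume (D1) and (D3). Let $A$ be the union of a non-empty family $\mathcal X$ of sets in the domain. Assume either (D4) with $\mathcal X$ finite, or (D4$^\infty$). Let $e$ be a scale for the steps among the pairs $(X,B)$ and $(X,C)$ with $X\in\mathcal X$. If both minima below exist, then*
$$B\le_A C\iff\min_{X\in\mathcal X}e(X,B)\le\min_{X\in\mathcal X}e(X,C).$$

*Proof.* Suppose the inequality holds, and choose $X_0$ with $e(X_0,B)\le e(X,C)$ for all $X$. There is then no strict step from any $(X,C)$ to $(X_0,B)$. Taking $X=X_0$ gives $B\le_{X_0}C$. Definition 3 now gives $B\le_{X\cup X_0}C$ for every $X$. Taking the union, $B\le_A C$.

If the inequality fails, choose $X_0$ with $e(X_0,C)<e(X,B)$ for all $X$. There is no weak step from any $(X,B)$ to $(X_0,C)$. This gives first $C<_{X_0}B$, and then $C<_{X\cup X_0}B$ for every $X$. Taking the union, $C<_A B$. ∎

### A.3. Proof of Theorem 1

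Necessity is Proposition 1. For sufficiency, (D5) provides a scale $e$ for the steps on $\mathcal F\times\mathcal F$.

*Finite fragments.* For a finite set $S$ of atoms, an *$S$-cell* is the set of worlds that extend one assignment to $S$. If $A$ and $B$ are non-empty unions of $S$-cells, put
$$\delta_S(A,B)=\min\{e(X,Y):X\subseteq A\text{ and }Y\subseteq B\text{ are }S\text{-cells}\}.$$
This function satisfies (2). It satisfies (1) for cells $B,C$ by Lemma A.2, and hence for unions of cells by Lemma A.1.

*Combining the fragments.* Take an ultrafilter on the finite sets of atoms that contains $\{S:S\supseteq S_0\}$ for every finite $S_0$. Rank $(A,B)$ at most as high as $(A',B')$ if $\delta_S(A,B)\le\delta_S(A',B')$ for almost all $S$. This is a total pre-order on $\mathcal F\times\mathcal F$. Its quotient map $\delta$, onto a linear order $Z$, satisfies (1) and (2). In particular, shrinking an argument cannot decrease $\delta$.

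*The distance.* Define
$$d(a,b)=\{z\in Z:z\le\delta(A',B')\text{ for some clopen }A'\ni a,\ B'\ni b\}.$$
These values are initial segments of $Z$, so inclusion orders them linearly.

Fix $A,B\in\mathcal F$, and let $D=\{z:z\le\delta(A,B)\}$. Then $d(a,b)\supseteq D$ on $A\times B$. We claim that, for $b\in B$,
$$b\in A\mid B\iff d(a,b)=D\text{ for some }a\in A.\tag{3}$$
Since $A\mid B$ is closed, it contains $b$ iff it meets every clopen $B'$ with $b\in B'\subseteq B$. By (1), this holds iff $\delta(A,B')\le\delta(A,B)$ for all such $B'$. The direction from right to left in (3) follows.

Conversely, suppose $d(a,b)\ne D$ for every $a\in A$. Choose clopen sets $A_a\ni a$ and $B_a\ni b$ with $\delta(A_a,B_a)>\delta(A,B)$. Finitely many $A_a$ cover $A$. Let $B'$ be the intersection of $B$ with the corresponding $B_a$. By (2), $\delta(A,B')>\delta(A,B)$, so $b\notin A\mid B$. This proves (3).

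As $A\mid B\ne\emptyset$, the value $D$ is the minimum of $d$ on $A\times B$. Hence $A\mid B=A\mid_d B$.

*Closed arguments.* Suppose $d(a,b)\not\subseteq E$ for an initial segment $E$. Then $\delta(A',B')\notin E$ for some clopen rectangle around $(a,b)$, and $d\not\subseteq E$ throughout that rectangle. So all sublevel sets of $d$ are closed. Resetting the diagonal preserves this, because the diagonal is closed.

By compactness, $d$ attains its minimum on every non-empty closed rectangle, and the minimizers form a compact set. Its projection $A\mid_d B$ is non-empty and closed. ∎

### A.4. Proof of Theorem 2

*Necessity.* The minimum of $d$ on $(\bigcup_iA_i)\times B$ is attained on some $A_i\times B$. So $\delta$ turns arbitrary unions into minima, which gives (D4$^\infty$). A chain violating (D5$^\infty$) would give an infinite strictly descending sequence $\delta(A_{n_k},B)$ with $B$ fixed. Then $d$ would have no minimum on $(\bigcup_kA_{n_k})\times B$.

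*Sufficiency.* Call $U\times\{b\}$ a *column*. Call a graph on $U\times U$ *good* if no infinite backward walk has infinitely many strict edges and visits one column infinitely often. By (D5$^\infty$), the graph of steps between pairs of singletons is good.

Take a good graph and a column. On that column, the relation "there is a walk from $u$ to $u'$ containing a strict edge" is well-founded. Let $\rho$ be its ordinal rank function. If there is any walk from $u$ to $u'$, every predecessor of $u$ in this relation is a predecessor of $u'$, so $\rho(u)\le\rho(u')$. The inequality is strict if the walk contains a strict edge.

Within the column, add an edge $u\to u'$ whenever $\rho(u)\le\rho(u')$, and make it strict when $\rho(u)<\rho(u')$. Walks between points of the column still respect $\rho$, since they split into new edges and old walks.

A backward walk with infinitely many strict edges therefore visits this column only finitely often. From some point on it uses only old edges. Hence the enlarged graph is good.

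Treat the countably many columns in succession. The union of the resulting graphs has no cycle with a strict edge, since such a cycle would occur at a finite stage and could be repeated forever. Let $d$ be a scale for the union.

The values of $d$ on each column are well-ordered. By Lemma A.2, $\{b\}\le_A\{c\}$ iff $\min_{a\in A}d(a,b)\le\min_{a\in A}d(a,c)$. By Lemma A.1, $A\mid B=A\mid_d B$. If (D2) holds, reset the diagonal. ∎

## Appendix B. Impossibility Proofs

### B.1. Proof of Lemma 1

*Clauses.* Put $\Phi$ in negation normal form. Introduce a letter $s_\theta$ for each subexpression $\theta$, and take the following clauses:

- $s_\Phi$;
- $s_\theta\to\theta$, if $\theta$ is a literal;
- $s_\theta\to s_{\theta'}$, if $\theta$ is a conjunction and $\theta'$ is one of its conjuncts;
- $\neg s_\theta$, if $\theta$ is the empty disjunction.

If $\theta$ is a non-empty disjunction, list its disjuncts as $\theta_f$ for $f:\kappa\to\{0,1\}$, allowing repetitions. Introduce letters $n_{\theta,\alpha}$ for $\alpha<\kappa$, and for each $f$ add the clause
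$$\Bigl(s_\theta\wedge\bigwedge_{f(\alpha)=1}n_{\theta,\alpha}\wedge\bigwedge_{f(\alpha)=0}\neg n_{\theta,\alpha}\Bigr)\to s_{\theta_f}.$$

We obtain a set $\Gamma$ of at most $\lambda$ clauses, each of size at most $\kappa$, over a set $N$ of at most $\lambda$ letters. We include all the $z_i$ in $N$.

In a model of $\Gamma$, induction shows that $s_\theta$ implies $\theta$. Conversely, a model of $\Phi$ extends to a model of $\Gamma$: give $s_\theta$ the value of $\theta$, and let the $n_{\theta,\alpha}$ name a true disjunct whenever there is one. So $\zeta\models\Psi$ iff $\zeta$ extends to a model of $\Gamma$.

*The system.* Let $W$ range over subsets of $N$ of size at most $\kappa$. A *piece* is an assignment $t:W\to\{0,1\}$ that satisfies every clause of $\Gamma$ whose letters lie in $W$. Two pieces are *incompatible* if they disagree on a common letter.

The variables are $r_n$, $x_{n,t}$ and $g_{i,\varepsilon}$, for $n<\omega$, pieces $t$, $i\in I$ and $\varepsilon\in\{0,1\}$. The constraints of $\Sigma_\zeta$ are:

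- **(a)** $r_{n+1}<r_n$ and $r_{n+1}<x_{n,t}$, for all $n$ and $t$;
- **(b)** $\operatorname{Ch}(r_n,\{x_{n,t}:\operatorname{dom}t=W\})$, for all $n$ and $W$;
- **(c)** $\operatorname{Min}(x_{n_0,t_0},x_{n_1,t_1},\ldots;r_0)$, whenever $n_0<n_1<\cdots$ and the $t_k$ are pairwise incompatible;
- **(d)** $g_{i,\varepsilon}<x_{n,t}$, whenever $t(z_i)=\varepsilon$;
- **(e)** $g_{i,\varepsilon}<r_0$ if $\zeta(i)=\varepsilon$, and $r_0<g_{i,\varepsilon}$ otherwise.

Since $\lambda^\kappa=\lambda$, there are at most $\lambda$ variables and constraints. Only the directions in (e) depend on $\zeta$.

*From a model to a solution.* Let $\sigma\models\Gamma$ extend $\zeta$. Using values in $\mathbb Z\cup\{-\infty\}$, put $v(r_n)=-2n$ and
$$v(x_{n,t})=\begin{cases}-2n-1&\text{if }t\subseteq\sigma,\\2&\text{otherwise,}\end{cases}\qquad v(g_{i,\varepsilon})=\begin{cases}-\infty&\text{if }\zeta(i)=\varepsilon,\\1&\text{otherwise.}\end{cases}$$
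Constraints (a) and (e) are immediate. Constraint (b) holds because $\sigma{\restriction}W$ is a piece. In (c), at most one $t_k$ is contained in $\sigma$, so only finitely many values occur. For (d), note that $t(z_i)\ne\zeta(i)$ implies $t\not\subseteq\sigma$.

*From a solution to a model.* Let $v$ be a solution. Call a piece $t$ *low at level $n$* if $v(x_{n,t})<v(r_n)$. We first show:

$(\dagger)$ There is no infinite sequence of pairwise incompatible pieces $t_k$ that are low at strictly increasing levels $n_k$.

For such a sequence, (a) would give
$$v(x_{n_{k+1},t_{k+1}})<v(r_{n_{k+1}})\le v(r_{n_k+1})<v(x_{n_k,t_k})<v(r_0).$$
The variables of the corresponding constraint (c) would then have no least value. This proves $(\dagger)$.

Let $R(W)$ be the set of assignments to $W$ that extend to a low piece at infinitely many levels.

The set $R(W)$ is non-empty. By (b) we can pick a low piece with domain $W$ at each level. By $(\dagger)$ only finitely many different pieces are picked, so one of them recurs infinitely often.

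The set $R(W)$ is finite. Otherwise we could extend infinitely many distinct members to low pieces at increasing levels, contrary to $(\dagger)$.

Hence $K_W=\{\sigma\in\{0,1\}^N:\sigma{\restriction}W\in R(W)\}$ is non-empty and closed. If $W\subseteq W'$, then $K_{W'}\subseteq K_W$. By compactness, some $\sigma$ lies in every $K_W$.

The letters of any clause of $\Gamma$ form one of the sets $W$, and $\sigma{\restriction}W$ extends to a piece. So $\sigma\models\Gamma$. Finally, let $\varepsilon=\sigma(z_i)$. Some piece $t$ with $t(z_i)=\varepsilon$ is low at some level $n$, so (d) and (a) give $v(g_{i,\varepsilon})<v(x_{n,t})<v(r_0)$. By (e), $\zeta(i)=\varepsilon$. Thus $\sigma$ extends $\zeta$. ∎

### B.2. Proof of Lemma 2

Fix a $\lambda^+$-saturated dense linear order $Z$ without endpoints. Every linear order of size at most $\lambda$ embeds into each non-empty open interval of $Z$, and also above any given set of at most $\lambda$ elements. We may therefore assume that solutions take values in $Z$.

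For each replacement we prove two things. It is *sound*: the new constraints imply the old one. It is *conservative*: a valuation in $Z$ that satisfies the old constraint extends to the fresh variables so as to satisfy the new ones. Different replacements use disjoint fresh variables, so they can be made simultaneously.

**Step 1: binary choice.** To replace $\operatorname{Ch}(x,\{y_0,y_1\})$, introduce a variable $u_t$ for each finite binary string $t$. Require $u_\emptyset<x$, and $u_{t0}<u_t$ and $u_{t1}<u_t$ for all $t$.

For an infinite binary sequence $f$, let $f^{(n)}$ be the string $f{\restriction}n$ followed by $1-f(n)$. Whenever $f$ takes the value $\varepsilon$ at infinitely many positions, list these as $n_0<n_1<\cdots$ and require
$$\operatorname{Min}\bigl(u_{f^{(n_0)}},u_{f^{(n_1)}},\ldots;y_\varepsilon\bigr).\tag{4}$$
There are at most $2^{\aleph_0}\le\lambda$ constraints.

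*Soundness.* Given a solution $v$, construct $f$ by always moving to a child of least value. The string $f^{(n+1)}$ is a child of $f{\restriction}(n+1)$, whose sibling is $f^{(n)}$. Hence
$$v(u_{f^{(n+1)}})<v(u_{f\restriction(n+1)})\le v(u_{f^{(n)}}).$$
Some $\varepsilon$ occurs infinitely often in $f$. In the corresponding constraint (4), the terms with finite index strictly decrease, so the least value must be $v(y_\varepsilon)$. All the $u_t$ lie below $x$, and therefore $v(y_\varepsilon)<v(x)$.

*Conservativity.* Suppose $v(y_\varepsilon)<v(x)$. Put a string $t$ below a string $s$ if $t$ properly extends $s$, or if $t$ has the value $\varepsilon$ at the first position where they differ. Embed this Kleene–Brouwer order into the interval between $v(y_\varepsilon)$ and $v(x)$. The order constraints hold.

Consider a constraint (4) that ends in $y_\varepsilon$. Its last variable has the least value, and a closed subset of $[0,\omega]$ is finite or contains $\omega$. So the constraint holds.

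Now consider one that ends in $y_{1-\varepsilon}$. Its $k$-th string first differs from all later ones at position $n_k$, where it has the value $\varepsilon$. So the terms with finite index increase, and every non-empty set of its variables has a least value.

**Step 2: arbitrary choice.** We reduce $\operatorname{Ch}(x,Y)$ to order, attainment and binary choice constraints, to which Step 1 then applies. If $Y$ is empty, use $w<x$ and $x<w$ with $w$ fresh. Otherwise list $Y$ as $y_f$ for $f:\kappa\to\{0,1\}$, allowing repetitions.

Introduce a variable $w_t$ for each binary sequence $t$ of length at most $\kappa$. There are $\lambda$ of them. Require:

- $w_\emptyset<x$, and $y_f<w_f$ for each $f$ of length $\kappa$;
- $\operatorname{Ch}(w_t,\{w_{t0},w_{t1}\})$ for each $t$ of length less than $\kappa$;
- $\operatorname{Min}(w_{f\restriction\alpha}:\alpha\le\kappa)$ for each $f$ of length $\kappa$.

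*Soundness.* We construct a branch $(t_\alpha)_{\alpha\le\kappa}$ along which the values strictly decrease. At a successor stage, the binary choice constraint provides a child of smaller value.

At a limit $\beta\le\kappa$, let $t_\beta=\bigcup_{\alpha<\beta}t_\alpha$, and extend it to some $f$ of length $\kappa$. The attainment constraint for $f$ gives a least value on the closed set $[0,\beta]$. This value cannot occur at any $\alpha<\beta$, because the value at $\alpha+1$ is smaller. So the value at $\beta$ is below all earlier ones.

For $f=t_\kappa$ we obtain $v(y_f)<v(w_f)<v(x)$.

*Conservativity.* Suppose $v(y_f)<v(x)$. Choose a strictly decreasing sequence $(l_\alpha)_{\alpha\le\kappa}$ strictly between these two values. Choose another, $(h_\alpha)_{\alpha\le\kappa}$, above $v(x)$ and above all values on $Y$. For $t$ of length $\alpha$, put $v(w_t)=l_\alpha$ if $t\subseteq f$, and $v(w_t)=h_\alpha$ otherwise. The order and binary choice constraints hold.

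For any branch $g$, the set $\{\alpha\le\kappa:g{\restriction}\alpha\subseteq f\}$ is a closed interval $[0,\beta]$. Let $F\subseteq[0,\kappa]$ be non-empty and closed. If $F$ meets $[0,\beta]$, the least value along $g$ on $F$ occurs at $\max(F\cap[0,\beta])$. Otherwise it occurs at $\max F$. So the attainment constraints hold. ∎

### B.3. Proof of Lemma 3

*Sources and targets.* Choose the following pairwise distinct worlds.

- For each variable $x$, choose a source $m_x$ and targets $b_x$ and $c_x$.
- For each order constraint $\gamma$, with variables $x$ and $y$, choose sources $a_{\gamma,x},a_{\gamma,y}$ and targets $b_{\gamma,x},b_{\gamma,y}$. The product of these two pairs is the *block* of $\gamma$.
- For each constraint $\gamma=\operatorname{Min}(x_\alpha:\alpha\le\mu)$, choose a target $b_\gamma$ and sources $a_{\gamma,x_\alpha}$ such that $\alpha\mapsto a_{\gamma,x_\alpha}$ is a homeomorphic embedding of $[0,\mu]$.

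This is possible for two reasons. The space $U$ is homeomorphic to $U\times U$, so it contains $\lambda$ disjoint copies of itself. Also, sending an ordinal $\alpha$ to the characteristic function of $\{\beta:\beta<\alpha\}$ embeds $[0,\kappa]$ in $U$. We make these choices independently of the directions of the order constraints.

We call $m_x$ and the worlds $a_{\gamma,x}$ the *sources of $x$*. Label certain pairs with a variable or with $\infty$, as follows. All other pairs are unlabelled.

| Source | Target with label $x$ | Target with label $\infty$ |
|---|---|---|
| $m_x$ | $c_x$ | $b_x$ |
| every $a_{\gamma,x}$ | $b_x$ | $c_x$ |
| also $a_{\gamma,x}$, for an order constraint $\gamma$ on $x,y$ | $b_{\gamma,x}$ | $b_{\gamma,y}$ |
| also $a_{\gamma,x}$, for an attainment constraint $\gamma$ | $b_\gamma$ | none |

**Claim.** Suppose all pairs in $A\times B$ are labelled, and two different variables $x,y$ occur among the labels. Then $B=\{b_\gamma\}$ for an attainment constraint $\gamma$, or $A\times B$ is a block.

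Indeed, $A$ contains a source of $x$ and a source of $y$. The targets $b_z$ and $c_z$ of a variable $z$ form labelled pairs only with sources of $z$, so none of them lies in $B$. Thus $B$ consists of targets of constraints. These form labelled pairs only with sources of the same constraint, so all of $A$ and $B$ belong to one constraint $\gamma$. If $\gamma$ is an attainment constraint, then $B=\{b_\gamma\}$. If it is an order constraint, both variable labels can occur only when $A\times B$ is the whole block. This proves the claim.

*The operator.* Fix a well-order $\prec$ of $U$. For $A,B\in\mathcal T$, define $A\mid B$ by the first applicable case.

1. If $A\cap B\ne\emptyset$, return $A\cap B$.
2. If $A\times B$ contains an unlabelled pair, return $\{b\}$, where $b$ is the $\prec$-least second coordinate of such a pair.
3. If $B=\{b_\gamma\}$ for an attainment constraint $\gamma$, return $B$.
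4. If $A\times B$ is the block of a constraint $\gamma$ of the form $x<y$, return $\{b_{\gamma,x}\}$.
5. Otherwise, by the Claim, at most one variable occurs as a label in $A\times B$. Return the second coordinates of the pairs with that label, or $B$ if all labels are $\infty$.

Each source has at most four labelled pairs, so the outputs in cases 2–5 are finite. Hence all outputs are non-empty and closed. The direction of an order constraint matters only in case 4, at its own block.

*From a solution to a distance.* Let $v$ be a solution with values in $Z$. Form the ordered sum
$$\{0\}<(U,\prec)<Z<\{\infty\}.$$
Put $d(a,a)=0$. For an unlabelled pair with $a\ne b$, let $d(a,b)$ be $b$, in the second summand. Give pairs labelled $x$ the value $v(x)$, and pairs labelled $\infty$ the value $\infty$. Then $d$ respects identity.

In cases 1, 2 and 5, the equality $A\mid_d B=A\mid B$ follows directly from the order of the summands. In case 4 it follows from $v(x)<v(y)$. In case 3, $A$ is the image of a non-empty closed subset of $[0,\mu]$. The constraint $\gamma$ says that $d$ attains its minimum on $A\times\{b_\gamma\}$, so $A\mid_d B=B$.

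*From a distance to a solution.* Let $d$ weakly represent the operator. Finite sets are closed, so $A\mid_d B=A\mid B$ whenever $B$ is finite.

Fix a source $a$ of $x$, and apply case 5 to $\{a\}\mid\{b,b'\}$ for labelled pairs $(a,b)$ and $(a,b')$ with $b\ne b'$. It shows that the pairs with source $a$ and label $x$ have a common value $w(a)$. It also shows that those with label $\infty$ have larger values. Define $v(x)=w(m_x)$.

Let $a=a_{\gamma,x}$. Case 5 gives
$$\{m_x,a\}\mid\{b_x,c_x\}=\{b_x,c_x\}.$$
In this rectangle, each pair labelled $\infty$ has a larger value than the other pair with the same source. Both targets are selected, so $(m_x,c_x)$ and $(a,b_x)$ are both minimal. Hence $w(a)=v(x)$. Every pair labelled $x$ therefore has the value $v(x)$.

In the block of a constraint $\gamma$ of the form $x<y$, the pairs labelled $\infty$ are again not minimal. Only $b_{\gamma,x}$ is selected, so $v(x)<v(y)$.

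Finally, let $\gamma=\operatorname{Min}(x_\alpha:\alpha\le\mu)$, and let $F\subseteq[0,\mu]$ be non-empty and closed. The set $A=\{a_{\gamma,x_\alpha}:\alpha\in F\}$ is compact, so it belongs to $\mathcal T$. Since $A\mid_d\{b_\gamma\}=\{b_\gamma\}$ is non-empty, the values $d(a_{\gamma,x_\alpha},b_\gamma)=v(x_\alpha)$ for $\alpha\in F$ have a least element. Thus $v$ is a solution of $\Sigma$. ∎
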